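\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\NS}{NS}
\newcommand{\K}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\git}{/\!\!/}
\newcommand{\one}{\textup{(i)}}
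\newcommand{\two}{\textup{(ii)}}
\newcommand{\three}{\textup{(iii)}}
\numberwithin{equation}{section}

\begin{document}

\title{GIT fans of reductive group actions and toric Chow quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Craw and Maclagan showed that the GIT fan of a subtorus action on a toric
variety is the fan of a toric Chow quotient. We prove this for every
reductive group acting on a variety that is projective over an affine
variety. The Chow quotient is built from a tropical variety, and it can be
chosen to be normal. We also allow the line bundle to vary. For a
projective variety we construct a subtorus action on a toric variety with
the same chambers, the same stability sets, or the same dual inverse limit.
The subtorus has codimension one, two or four respectively, and these
numbers are optimal.
\end{abstract}

\maketitle

\section{Introduction}

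Let $X=\Proj R$, where $R$ is a finitely generated $\N$-graded domain over
an algebraically closed field $\K$ of any characteristic. Let a connected
reductive group $G$ with character lattice $L$ act on $R$, preserving the
grading. The rational characters for which $X$ has semistable points form a
polyhedron $Q\subseteq L_\Q$, and the GIT chamber decomposition divides $Q$
according to the semistable locus; see
\cite{Thaddeus,DolgachevHu,Ressayre,ArzhantsevHausen}. The closed cones over
its cells, with their faces, form a fan $\Sigma$ in $L_\Q\oplus\Q$.

Suppose that $X=X_P$ is the toric variety of a polyhedron $P$ and that
$G=T_L$ is a subtorus of the dense torus. In this case
Craw--Maclagan~\cite[Theorem~1.1]{CM} proved that $\Sigma$ is the fan of the
toric Chow quotient $X_{P'}/T_{L'}$, where $P'=(\widetilde P)^\vee$ is dual
to the cone over $P$ and $T_{L'}$ is a complementary torus. The general case
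cannot be reduced to this one by embedding $X$ in a toric variety, since it
can happen that every embedding adds a wall (Example~\ref{ex:quadric}).

Our main result removes the hypotheses on both $X$ and $G$. Write the ring
of semi-invariants as a quotient of the semigroup algebra of a cone $C$. The
tropical variety of this presentation determines a finite union of cones
$W=W_1\cup\dots\cup W_r\subseteq\Q^c$. We amalgamate the parts of $C^\vee$
lying over the $W_i$ to form a single cone (see
Definition~\ref{d:amalgam} and Section~\ref{s:arcs} for the notation).

\begin{theorem}\label{t:one}
Let $G$ act on $X$ as above. Let $P'$ be the amalgam of $C^\vee$ over
$W_1,\dots,W_r$, and set $L':=(\Z^c)^r$. Then $\Sigma$ is the fan of the
toric Chow quotient $X_{P'}/T_{L'}$. After the cones $W_i$ are suitably
subdivided, $X_{P'}/T_{L'}$ is normal, so it is itself the toric variety of
$\Sigma$.
\end{theorem}

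For a subtorus acting on $X_P$ one may take $C=\widetilde P$ and $r=1$. Then
$P'=(\widetilde P)^\vee$, and the first assertion is the theorem of
\cite{CM}.

Next we let the line bundle vary. Fix $G$-linearized line bundles
$\cL_1,\dots,\cL_d$ on $X$, and let $\cA\subseteq\Q^d$ be the open cone of
their ample combinations, which need not be polyhedral. The \emph{stability
set} $\Omega(x)\subseteq\cA$ of a point $x$ consists of the classes for
which $x$ is semistable. Assume that the union $\Omega$ of these sets is
nonempty. Two points of $\Omega$ lie in the same \emph{GIT class} if they
have the same semistable locus.

\begin{theorem}\label{t:two}
There is a polyhedral cone $C\subseteq\Q^d\oplus\Q^c$ with $c\leq2$, and with
first projection $\pi$, such that:
\begin{enumerate}
\item[\one] the GIT classes are the nonempty sets $\relint(\sigma)\cap\cA$,
where $\sigma$ runs over the fan of the toric Chow quotient
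$X_{C^\vee}/T_{\Z^c}$; and
\item[\two] if the closure of $\Omega$ in $\R^d$ contains no line, then the
nonempty stability sets are the nonempty sets $\pi(F)\cap\cA$, where $F$
runs over the faces of $C$.
\end{enumerate}
\end{theorem}

Both parts apply to the whole $G$-ample cone of a normal projective variety
(Remark~\ref{r:Gample}). There Ressayre~\cite{Ressayre}, building on
Dolgachev--Hu~\cite{DolgachevHu} and Thaddeus~\cite{Thaddeus}, proved that
the GIT classes form a fan. Part \one\ amounts to saying that this fan is
cut out by the normal fan of a single polyhedron. Conversely, every normal
fan is a GIT fan; Corollary~\ref{c:classify} also characterizes the
collections of stability sets of affine varieties.

These two theorems concern fans, and their cones depend on choices. The
toric Chow quotient is one component of the inverse limit of the GIT
quotients of $X_{P'}$. We attach to the $G$-action on $X=\Proj R$ a scheme
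that involves no choices, the \emph{dual limit}. When $X=X_P$ it is the
entire inverse limit for $P'=(\widetilde P)^\vee$
(Proposition~\ref{p:toriclimit}). The last theorem shows that this scheme
also comes from a toric variety. Stability sets are here taken in $L_\Q$.

\begin{theorem}[Toric models]\label{t:three}
Suppose that $Q$ contains no line, as is the case when $X$ is projective.
For each $c\geq1$ there is a polyhedron $P\subseteq L_\Q\oplus\Q^c$ such
that:
\begin{enumerate}
\item[\one] the actions of $G$ on $X$ and of $T_L$ on $X_P$ have the same GIT
chamber decomposition;
\item[\two] if $c\geq2$, they have the same nonempty stability sets; and
\item[\three] if $c\geq4$, the dual limit of $X$ is isomorphic to the inverse
limit of the GIT quotients of $X_{P'}$ by $T_{\Z^c}$, where
$P'=(\widetilde P)^\vee$, by an isomorphism that is the identity on the
torus.
\end{enumerate}
None of the bounds $1$, $2$, $4$ can be lowered, even for $\K^*$ acting on a
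projective threefold.
\end{theorem}

The proofs rest on the regular subdivision attached to a one-parameter
degeneration of a general orbit, an idea of
Kapranov--Sturmfels--Zelevinsky~\cite{KSZ}. For a torus acting on a normal
affine variety in characteristic zero, these subdivisions are the normal
fans of the fiber polyhedra of Altmann--Hausen~\cite{AltmannHausen}, who also
compute them from a toric embedding. In that case the fact that the GIT fan
is a normal fan can be extracted from their work, and we do not claim it as
new. For further polyhedral dualities in the toric case see Hu~\cite{Hu}.
Other borrowed ideas are credited where they are used.

Section~\ref{s:poly} contains the polyhedral constructions.
Sections~\ref{s:arcs} and~\ref{s:vary} describe stability sets by
degenerations, and Section~\ref{s:limit} introduces the dual limit. We
deduce the three theorems in Section~\ref{s:proofs}.

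\section{Polyhedral Geometry}\label{s:poly}

\subsection{Polyhedral conventions}

Fix a lattice $\Lambda$ with dual lattice $N$, and set $V:=\Lambda_\Q$. In
this section cones and polyhedra are rational polyhedral. They need not be
pointed or full-dimensional. We write $\cN(\Delta)$ for the inner normal fan
of a polyhedron $\Delta$. A fan $S$ \emph{refines} $S'$ if the two have the
same support and every cone of $S$ lies in a cone of $S'$. The
\emph{trivial fan} on a cone $\omega$ consists of the faces of $\omega$.

By a \emph{convex function} on a cone $\omega\subseteq V$ we mean a maximum
of finitely many linear forms. For such a function $\phi$, set
\[
\Delta(\phi):=\{\nu\in N_\Q:\nu+\phi\geq0\text{ on }\omega\},
\qquad S(\phi):=\cN(\Delta(\phi)).
\]
Linear programming duality gives $\min_{\nu\in\Delta(\phi)}\nu(u)=-\phi(u)$
for $u\in\omega$. Thus $S(\phi)$ has support $\omega$, and its cones are the
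zero sets in $\omega$ of the functions $\nu+\phi$ with
$\nu\in\Delta(\phi)$. Equivalently, they are the maximal domains of
linearity of $\phi$ and their faces. Fans of this form are called
\emph{regular}; they are exactly the normal fans of polyhedra. Adding convex
functions on $\omega$ corresponds to taking the common refinement of their
fans. So does taking the Minkowski sum of polyhedra with the same recession
cone.

\subsection{Slices and amalgams}

Let $C\subseteq V\oplus\Q^c$ be a cone, with dual
$C^\vee\subseteq N_\Q\oplus\Q^c$. Write $\pi$ for the first projection of
$V\oplus\Q^c$ and $\pi^\vee$ for the second projection of
$N_\Q\oplus\Q^c$. For $u\in\omega:=\pi(C)$ and $w\in\pi^\vee(C^\vee)$, set
\[
C_u:=\{a:(u,a)\in C\},\qquad C^\vee_w:=\{\nu:(\nu,w)\in C^\vee\},
\]
and define $\psi_w(u):=\min\{\langle w,a\rangle:a\in C_u\}$. This is a convex
function on $\omega$. The \emph{fiber fan} $\Phi$ of $C$ is the common
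refinement of the fans $\cN(C_u)$, and its support is $\pi^\vee(C^\vee)$. The
next lemma restates the duality of \cite[\S2.3]{CM}.

\begin{lemma}\label{l:slices}
With this notation:
\begin{enumerate}
\item[\one] $C^\vee_w=\Delta(\psi_w)$;
\item[\two] the cones of the fans $\cN(C^\vee_w)$, as $w$ varies, are exactly
the images under $\pi$ of the faces of $C$; and
\item[\three] if $\tau\in\Phi$, $w\in\relint(\tau)$ and $w'\in\tau$, then
$\cN(C^\vee_w)$ refines $\cN(C^\vee_{w'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \one\ follows from the definition of $C^\vee$. The face of $C$ cut out
by $(\nu,w)\in C^\vee$ projects onto the zero set of $\nu+\psi_w$, which
gives \two. Since $\Phi$ refines every $\cN(C_u)$, the function $\psi_w$
depends linearly on $w\in\tau$. In \three\ we therefore have
$\psi_w=\epsilon\psi_{w'}+\psi_{w-\epsilon w'}$ for small $\epsilon>0$.
\end{proof}

\begin{definition}\label{d:amalgam}
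Let $W_1,\dots,W_r\subseteq\pi^\vee(C^\vee)$ be cones. The \emph{amalgam} of
$C^\vee$ over $W_1,\dots,W_r$ is the cone in $N_\Q\oplus(\Q^c)^r$ given by
\[
P':=\{(\nu_1+\dots+\nu_r,w_1,\dots,w_r): w_i\in W_i,\
(\nu_i,w_i)\in C^\vee\}.
\]
\end{definition}

Its slice over $\mathbf w=(w_1,\dots,w_r)\in W_1\times\dots\times W_r$ is the
Minkowski sum
\begin{equation}\label{e:minkowski}
P'_{\mathbf w}=C^\vee_{w_1}+\dots+C^\vee_{w_r}.
\end{equation}

\subsection{Cones with prescribed slices}

The following construction perturbs a product, in the manner of the deformed
products of Amenta--Ziegler~\cite{AmentaZiegler}.

\begin{proposition}\label{p:realize}
Let $\omega\subseteq V$ be a nonzero pointed cone, and let $\Phi$ be the
normal fan of a simple $c$-dimensional polytope in $\Q^c$. Label each ray
$\rho$ of $\Phi$ by a regular fan $S_\rho$ with support $\omega$. Then there
is a cone $C\subseteq V\oplus\Q^c$ with $\pi(C)=\omega$, with bounded slices
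$C_u$ and with fiber fan $\Phi$, that has the following property. For
$\tau\in\Phi$ and $w\in\relint(\tau)$, the fan $\cN(C^\vee_w)$ is the common
refinement of the labels of the rays of $\tau$ \textup{(}and is trivial if
$\tau=0$\textup{)}.
\end{proposition}

\begin{proof}
Write the polytope as $\{a:\langle e_\rho,a\rangle\geq b_\rho\}$, where
$e_\rho$ generates $\rho$. Write $S_\rho=S(\phi_\rho)$, and choose a linear
form $h$ that is positive on $\omega\setminus0$. For rational $\epsilon>0$,
set
\[
C:=\{(u,a)\in\omega\times\Q^c:\langle e_\rho,a\rangle\geq
b_\rho h(u)+\epsilon\phi_\rho(u)\text{ for all }\rho\}.
\]
This is a cone because each $\phi_\rho$ is a maximum of linear forms. The
functions $\phi_\rho/h$ are bounded on $\omega\setminus0$, and small parallel
displacements of the facets of a simple polytope preserve its normal fan.
So for small $\epsilon$ every $C_u$ with $u\in\omega\setminus0$ is a
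polytope with normal fan $\Phi$, on which each of the inequalities defines a
facet. Also $C_0=0$. For $w=\sum_{\rho\subseteq\tau}t_\rho e_\rho$ with all
$t_\rho>0$, it follows that
\[
\psi_w=\sum_{\rho\subseteq\tau}t_\rho(b_\rho h+\epsilon\phi_\rho).
\]
Now apply Lemma~\ref{l:slices}\one.
\end{proof}

\begin{corollary}\label{c:realize}
Let $S_1,\dots,S_m$ be regular fans with the same pointed support $\omega$,
one of which is trivial. For each $c\geq2$ there is a cone
$C\subseteq V\oplus\Q^c$ with bounded slices $C_u$ such that the fans
$\cN(C^\vee_w)$ are exactly $S_1,\dots,S_m$.
\end{corollary}

\begin{proof}
If $\omega=0$, take $C=0$. Otherwise, truncate $m$ vertices of a simple
$c$-polytope with at least $m$ vertices. The new facets are pairwise
disjoint. Label their rays by $S_1,\dots,S_m$, and label all other rays by
the trivial fan.
\end{proof}

\begin{lemma}\label{l:graph}
Let $\Gamma$ be a finite simple graph and let $c\geq4$. There is a simple
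$c$-polytope whose normal fan has distinct rays $\rho_\alpha$, indexed by the
vertices of $\Gamma$, such that for $\alpha\neq\beta$ the rays $\rho_\alpha$
and $\rho_\beta$ lie in a common cone if and only if $\alpha$ and $\beta$ are
adjacent.
\end{lemma}

\begin{proof}
Start with the fan over the faces of a cyclic $c$-polytope with enough
vertices, and choose the $\rho_\alpha$ among its rays. As $c\geq4$, any two
rays span a cone. For each nonadjacent pair, perform a stellar subdivision
of the cone $\rho_\alpha+\rho_\beta$. This truncates a face of the polar
polytope, which stays simple. It removes only the cones containing
$\rho_\alpha+\rho_\beta$, and creates no two-dimensional cone spanned by old
rays.
\end{proof}

\section{On quotients of varieties by reductive groups}

Varieties are irreducible and reduced, but need not be normal. For a lattice
$M$ we write $T_M:=\Spec\K[M]$, and we set $T:=T_\Lambda$. For a cone
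$C\subseteq M_\Q$ we write $X_C:=\Spec\K[C\cap M]$.

\subsection{GIT fans and arcs}\label{s:arcs}

Let $A$ be an affine variety with a $T$-action, so
$\K[A]=\bigoplus_{u\in\Lambda}\K[A]_u$. Choose nonzero homogeneous generators
$f_i$ of degrees $u_i$. The \emph{weight cone} $\omega$ is generated by the
$u_i$. The \emph{orbit cone} $\omega(x)$ of $x\in A$ is generated by those
$u_i$ with $f_i(x)\neq0$. There are finitely many orbit cones, and
$\omega(x)=\omega$ on a dense open set $A^\circ$.

We use the following standard facts; see \cite[\S2]{BerchtoldHausen}. The
semistable locus for $u\in\omega$ is $A^{ss}(u)=\{x:u\in\omega(x)\}$. The
orbit of $x$ is closed in $A^{ss}(u)$ if and only if
$u\in\relint(\omega(x))$. The classes of points $u$ with the same semistable
locus are the relative interiors of the cones of a fan, the \emph{GIT fan} of
$A$. The orbit cones of $X_C$, for $C\subseteq V\oplus\Q^c$, are the images
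of the faces of $C$.

In the situation of Theorems~\ref{t:one} and~\ref{t:three} we take
\begin{equation}\label{e:A}
\Lambda:=L\oplus\Z,\qquad A:=\Spec R^{[G,G]}.
\end{equation}
The graded pieces of $R^{[G,G]}$ are the spaces of semi-invariants, and
$\Spec R\to A$ is surjective. Hence the nonempty stability sets of $X$ are
the nonempty slices at height one of the orbit cones of $A$. In particular
$\omega$ is the closed cone over $Q$, and $\Sigma$ is the GIT fan of $A$.
This reduction is the one used in \cite{ArzhantsevHausen}.

Let $K=\K((t^\Q))$ be the field of generalized power series. It is
algebraically closed, and has a surjective valuation $\val\colon K^*\to\Q$
with valuation ring $\cO$ and residue field $\K$. The \emph{center} of an
$\cO$-point of a variety is the image of the closed point of $\Spec\cO$.
Every closed point is the center of an $\cO$-point whose generic point lies
in any prescribed dense open set. Indeed, one can normalize a curve through
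the point and use $\K[[t]]\subseteq\cO$. Each $\nu\in N_\Q$ defines
$t^\nu\in T(K)$, with $f(t^\nu\gamma)=t^{\nu(u)}f(\gamma)$ for
$f\in\K[A]_u$ and $\gamma\in A(K)$.

An \emph{arc} is a point $\gamma\in A(\cO)$ whose generic point lies in
$A^\circ$. For $u\in\omega$, set
\begin{equation}\label{e:phi}
\phi_\gamma(u):=\inf\bigl\{\tfrac1m\val f(\gamma): m\geq1,\ mu\in\Lambda,\
f\in\K[A]_{mu}\bigr\}.
\end{equation}
This is an asymptotic order of vanishing, as in \cite{ELMNP}.

\begin{proposition}\label{p:arcs}
The function $\phi_\gamma$ is convex on $\omega$, and
\[
\Delta(\phi_\gamma)=\{\nu\in N_\Q:t^\nu\gamma\in A(\cO)\}.
\]
The cones of $S(\phi_\gamma)$ are the orbit cones of the centers of the arcs
$t^\nu\gamma$ with $\nu\in\Delta(\phi_\gamma)$.

Let $\gamma$ run over the arcs with generic point in a fixed dense open
subset of $A^\circ$. Then the union of the fans $S(\phi_\gamma)$ is the set
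of orbit cones, and their common refinement is the GIT fan.
\end{proposition}

\begin{proof}
Discard the $f_i$ with $f_i(\gamma)=0$. The remaining $u_i$ still generate
$\omega$. Set $b_i:=\val f_i(\gamma)\geq0$. Every homogeneous function is a
$\K$-linear combination of monomials in the generators, so
\[
\phi_\gamma(u)=\min\Bigl\{\sum a_ib_i: a_i\in\Q_{\geq0},\
\sum a_iu_i=u\Bigr\}.
\]
Thus $\phi_\gamma$ is convex, and $\Delta(\phi_\gamma)$ is defined by the
inequalities $\nu(u_i)+b_i\geq0$. These say that $t^\nu\gamma\in A(\cO)$.
The zero set of $\phi_\gamma$ is generated by the $u_i$ with $b_i=0$, so it
is the orbit cone of the center of $\gamma$. Since
$\phi_{t^\nu\gamma}=\nu+\phi_\gamma$, this gives the description of the cones
of $S(\phi_\gamma)$.

Every point of $A$ is the center of one of the arcs considered, so every
orbit cone occurs. Two points of $\omega$ therefore have the same semistable
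locus if and only if they lie in the same cones of every $S(\phi_\gamma)$.
\end{proof}

\begin{corollary}\label{c:classify}
A finite set of cones is the set of orbit cones of an affine $T$-variety
with weight cone $\omega$ if and only if it contains $\omega$ and is a union
of regular fans with support $\omega$. In particular, the GIT fans of affine
$T$-varieties are exactly the regular fans.
\end{corollary}

\begin{proof}
Necessity follows from Proposition~\ref{p:arcs}. For the converse we use the
construction of \cite{AltmannHausen} over the affine line. Let
$S(\phi_1),\dots,S(\phi_m)$ be the given fans, choose distinct
$z_1,\dots,z_m\in\K$, and let $A$ be the spectrum of
\[
\bigoplus_{u\in\omega\cap\Lambda}\K[z]\cdot
\prod_j(z-z_j)^{\lceil\phi_j(u)\rceil}\chi^u\ \subseteq\ \K(z)[\Lambda].
\]
This domain is a quotient of the semigroup algebra of the cone
$\{(u,e)\in\omega\times\Q^m:e_j\geq\phi_j(u)\}$, so it is finitely generated.
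The open sets $\{z\neq z_k\text{ for all }k\neq j\}$ cover $A$. The $j$th of
them is an open subset of the toric variety of the epigraph of $\phi_j$, and
it meets every torus orbit. Its orbit cones are therefore the cones of
$S(\phi_j)$ and the faces of $\omega$.
\end{proof}

We now define the data in Theorem~\ref{t:one}. For this construction we
assume that the $u_i$ generate $\Lambda$. Otherwise replace $\Lambda$ by the
sublattice they generate, which changes none of the cones. Choose a
full-dimensional cone $C\subseteq V\oplus\Q^c$ and a $T$-equivariant closed
embedding $A\subseteq X_C$ such that $A$ meets the dense torus
$T\times(\K^*)^c$. For example, the $f_i$ give such an embedding in an affine
space, once we split the degree map. Then $\pi(C)=\omega$, and $A$ meets the
dense torus in $T\times U$ for a subvariety $U\subseteq(\K^*)^c$.

The tropical variety $\Trop(U):=\val(U(K))\subseteq\Q^c$ is a finite union of
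rational polyhedral cones \cite[Chapter~3]{MaclaganSturmfels}. We may
therefore write
\begin{equation}\label{e:W}
W:=\Trop(U)\cap\pi^\vee(C^\vee)=W_1\cup\dots\cup W_r
\end{equation}
for cones $W_i$. Any such decomposition is allowed. If $A=X_C$, then
$W=\pi^\vee(C^\vee)$ is a single cone.

\begin{proposition}\label{p:tropical}
The GIT fan of $A$ is the common refinement of the fans $\cN(C^\vee_w)$ for
$w\in W$.
\end{proposition}

\begin{proof}
We have $T\times U\subseteq A^\circ$. A $K$-point $\gamma$ of $T\times U$ is
an arc if and only if its valuation $(\nu,w)$ lies in $C^\vee$, and then
$\Delta(\phi_\gamma)=C^\vee_w-\nu$. The vectors $w$ arising in this way are
exactly those in $W$. Apply Proposition~\ref{p:arcs}.
\end{proof}

\begin{example}\label{ex:quadric}
Let $X\subseteq\mathbb P^5$ be the quadric $zz'=x_1y_1+x_2y_2$. Let
$(\K^*)^2$ act with weight $e_1$ on the $x_i$, weight $-e_1$ on the $y_i$,
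and weights $e_2$ and $-e_2$ on $z$ and $z'$. If $zz'\neq0$, then some
$x_iy_i$ is nonzero. So $Q$ is a square whose only interior wall is the
diagonal $[-e_1,e_1]$.

Now take any embedding $A\subseteq X_C$ as above. Up to scalars, $z$ and
$z'$ are restrictions of monomials, because each spans its graded piece. Let
$F$ be the smallest face of $C$ containing both exponents. Every monomial
with exponent in $F$ restricts to a divisor of a power of $zz'$, and $z$ and
$z'$ are prime in $\K[A]$. Hence $\pi(F)$ is the cone over $[-e_2,e_2]$, and
$X_C$ has a wall that $A$ does not have.
\end{example}

\subsection{Varying the line bundle}\label{s:vary}

In this subsection $G$ acts on a variety $X$ that is projective over an
affine variety, and we use the notation of Theorem~\ref{t:two}. Take
$\Lambda=\Z^d$, and write $\cL_v:=\bigotimes\cL_i^{v_i}$ for $v\in\Lambda$.

Let $\lambda$ be a one-parameter subgroup of $G$ for which
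$\lim_{t\to0}\lambda(t)x$ exists. Write $\mu(x,\lambda)$ for the linear form
that sends $v$ to the weight of $\lambda$ on the fiber of $\cL_v$ at the
limit. The Hilbert--Mumford criterion states that
\[
\Omega(x)=\{v\in\cA:\mu(x,\lambda)(v)\geq0\text{ for all such }\lambda\}.
\]
In this generality it follows from \cite[Theorem~1.4]{Kempf}: a closed
invariant subset of an affine $G$-variety that meets the closure of an orbit
$G\hat x$ contains $\lim_{t\to0}\lambda(t)\hat x$ for some $\lambda$. One
applies this to the spectrum of the section ring of $\cL_v$ and the zero
locus of its irrelevant ideal.

For normal projective varieties the next lemma is contained in
\cite{DolgachevHu,Ressayre}.

\begin{lemma}\label{l:finite}
There are finitely many stability sets, and each is the intersection of
$\cA$ with a rational polyhedral cone.
\end{lemma}

\begin{proof}
We show that finitely many linear forms suffice in the criterion, for all
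$x$ at once. Since $\mu(gx,g\lambda g^{-1})=\mu(x,\lambda)$, we need only
consider $\lambda$ in a fixed maximal torus $T_G$. Embed $X$ equivariantly
as a closed subvariety of $\mathbb A^a\times\mathbb P^b$, with $T_G$ acting
diagonally. The weights on $\mathbb A^a$ and the differences of the weights
on $\mathbb P^b$ define hyperplanes that divide the cocharacter space into
finitely many cones.

Let $\tau$ be one of these cones. The existence and the value $x_\tau$ of the
limit of $x$ are the same for all cocharacters in $\relint(\tau)$. Suppose
that $x_\tau$ exists. Then the limit $x_\lambda$ exists for every
$\lambda\in\tau$, and $x_\tau\in\overline{T_Gx_\lambda}$. This orbit closure
is connected and is fixed pointwise by $\lambda$. So $\mu(x,\lambda)$ can be
computed at $x_\tau$, and hence is linear in $\lambda\in\tau$. It therefore
suffices to use a finite set of generators $\lambda$ of each $\tau$. For each
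of these, $\mu(x,\lambda)$ depends only on the connected component of the
fixed locus of $\lambda$ that contains $x_\lambda$.
\end{proof}

It follows that there are finitely many semistable loci. Let $X^\circ$ be the
intersection of the nonempty ones. This is a dense open set, and
$\Omega(x)=\Omega$ for $x\in X^\circ$. Thus $\Omega=\omega\cap\cA$ for some
rational polyhedral cone $\omega$.

\begin{proposition}\label{p:vary}
For any such $\omega$ there are regular fans $S_1,\dots,S_m$ with support
$\omega$, one of them trivial, such that the nonempty stability sets are
exactly the nonempty sets $\sigma\cap\cA$ with
$\sigma\in S_1\cup\dots\cup S_m$.
\end{proposition}

\begin{proof}
Choose cones $\kappa_1\subseteq\kappa_2\subseteq\cdots$, each generated by
finitely many points of $\cA$, whose interiors meet $\Omega$ and together
cover $\cA$. The ring
\[
R_n:=\bigoplus_{v\in\kappa_n\cap\Lambda}H^0(X,\cL_v)
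\]
is finitely generated. Indeed, it is a quotient of the section ring of the
ample bundle $\cO(1)$ on $\mathbb P(\bigoplus\cL_v)$, where $v$ runs over
finitely many nonzero generators of the semigroup $\kappa_n\cap\Lambda$. So
$A_n:=\Spec R_n^G$ is an affine $T$-variety. Its weight cone is
$\omega\cap\kappa_n$.

Let $\widehat X:=\Spec_X\bigoplus_{v\in\Lambda}\cL_v$, which is a $T$-torsor
over $X$. The natural map $\widehat X\to A_n$ sends a point over $x$ to a
point with orbit cone
\begin{equation}\label{e:trace}
(\Omega(x)\cap\kappa_n)\cup\{0\}.
\end{equation}
Suppose that $f\in R_n^G$ has degree in the interior of $\kappa_n$. Then
$X_f$ is affine and $(R_n)_f=\K[\widehat X_f]$. Hence
$(A_n)_f=\widehat X_f\git G$, and $\widehat X_f\to(A_n)_f$ is surjective.
Therefore every orbit cone of $A_n$ that meets the interior of $\kappa_n$ has
the form \eqref{e:trace}.

Fix $x\in X$ with $\Omega(x)\neq\emptyset$. Choose an $\cO$-point of $X$ with
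center $x$ and generic point in $X^\circ$, and lift it to
$\gamma\in\widehat X(\cO)$. This gives an arc in every $A_n$. By
\eqref{e:phi}, the resulting convex functions $\phi_n$ on
$\omega\cap\kappa_n$ extend one another.

Every maximal cone of $S(\phi_n)$ meets the interior of $\kappa_n$, so it has
the form \eqref{e:trace} by Proposition~\ref{p:arcs}. By
Lemma~\ref{l:finite}, the number of linear pieces of $\phi_n$ is bounded
independently of $n$. Regard these pieces as linear forms on the span of
$\omega$. Each piece of $\phi_n$ is a piece of $\phi_{n+1}$, so the set of
pieces is eventually constant. Their maximum is a convex function $\phi$ on
$\omega$ that extends every $\phi_n$. The cones of $S(\phi_n)$ meeting the
interior of $\kappa_n$ are then the cones $\sigma\cap\kappa_n$, where
$\sigma\in S(\phi)$ meets that interior.

Let $\sigma\in S(\phi)$ meet $\cA$. For each large $n$, the cone
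$\sigma\cap\kappa_n$ has the form \eqref{e:trace} for some stability set. One
stability set serves for infinitely many $n$, and it must equal
$\sigma\cap\cA$. In the other direction, the cone \eqref{e:trace} for our
fixed point $x$ belongs to every $S(\phi_n)$. As $S(\phi)$ is finite, the
same argument shows that $\Omega(x)=\sigma\cap\cA$ for some
$\sigma\in S(\phi)$.

Take one fan $S(\phi)$ for each nonempty stability set. For $\Omega$ itself,
use a constant $\gamma$ over a point of $X^\circ$. This gives $\phi=0$ and
hence the trivial fan.
\end{proof}

\begin{remark}\label{r:Gample}
Suppose that $X$ is normal and projective, and that the $\cL_i$ form a basis
of $\NS^G(X)_\Q$, so that $\Omega$ is the $G$-ample cone. Then the closure of
$\Omega$ contains no line. Indeed, the nef cone contains no line, so such a
line lies in the kernel of $\NS^G(X)_\R\to\NS(X)_\R$. This kernel is $L_\R$;
see \cite[\S2.1]{Ressayre}. If $\chi$ lies on the line and $x\in X^\circ$,
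then every form $\mu(x,\lambda)$ vanishes at $\chi$. Its value there is
$\pm\langle\chi,\lambda\rangle$, so $\chi=0$.
\end{remark}

\subsection{The toric Chow quotient and the dual limit}\label{s:limit}

For a fan $S$ in $V$, let $\TV(S)$ be the toric variety glued from the charts
$\Spec\K[\sigma^\vee\cap N]$. It receives a dominant map from $T_N$, which is
an open embedding when $S$ is pointed. If $S$ refines $S'$, there is a
proper toric morphism $\TV(S)\to\TV(S')$.

\begin{definition}\label{d:family}
A \emph{family of fans} on a topological space $B$ assigns a fan $S_b$ in $V$
to each $b\in B$, so that:
\begin{enumerate}
\item[\one] $S_b$ refines $S_{b'}$ for all $b'$ in a neighborhood of $b$; and
\item[\two] $B$ has a partition into finitely many connected parts $\alpha$,
on each of which $S_b$ takes a constant value $S_\alpha$.
\end{enumerate}
Write $\alpha\to\beta$ if $\alpha$ meets the closure of $\beta$; then
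$S_\alpha$ refines $S_\beta$. The \emph{limit} of the family is the closed
subscheme of $\prod_\alpha\TV(S_\alpha)$ consisting of those $(z_\alpha)$ for
which $z_\alpha$ maps to $z_\beta$ whenever $\alpha\to\beta$. It receives a
map from $T_N$, and isomorphisms of limits are always required to commute
with these maps.
\end{definition}

\begin{lemma}\label{l:partition}
The limit does not depend on the partition.
\end{lemma}

\begin{proof}
We work with points with values in any $\K$-scheme. Consider collections of
points $z_b\in\TV(S_b)$, for $b\in B$, such that $z_b$ maps to $z_{b'}$ for
all $b'$ near $b$. Such a collection is locally constant on each part, hence
constant, and it is compatible with the arrows. Conversely, a point of the
limit gives such a collection. As the neighborhood of $b$, take the
complement of the closures $\overline\beta$ that do not contain $b$.
\end{proof}

We recall the toric Chow quotient in this language. Let
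$P'\subseteq N_\Q\oplus L'_\Q$ be a cone, and let $\Phi$ be the fiber fan of
its dual cone. By Lemma~\ref{l:slices}\two, with the two sides exchanged,
$\Phi$ is the GIT fan for the action of $T_{L'}$ on $X_{P'}$. By
Lemma~\ref{l:slices}\three, the fan $S_\tau:=\cN(P'_w)$ is the same for all
$w\in\relint(\tau)$. The GIT quotient $X_{P'}\git_wT_{L'}$ is $\TV(S_\tau)$
\cite[Lemma~3.2]{CM}. Give $\Phi$ the topology whose open sets are the
subfans. Then $\tau\mapsto S_\tau$ is a family of fans, and its limit $Z(P')$
is the inverse limit of the GIT quotients.

The \emph{toric Chow quotient} $X_{P'}/T_{L'}$ is the closure of the image of
$T_N$ in $Z(P')$. We use the following result of Craw--Maclagan
\cite[Proposition~3.10]{CM}:
\begin{equation}\label{e:CM}
\parbox{0.8\textwidth}{\emph{The normalization of $X_{P'}/T_{L'}$ is the
toric variety of the common refinement of the fans $\cN(P'_w)$.}}
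\end{equation}
This refinement is called the fan of $X_{P'}/T_{L'}$. If $P'$ is not
full-dimensional, their result is applied in its linear span. In \cite{CM}
the cones on the boundary of the support of $\Phi$ are omitted. This does
not change the limit, since the support is convex, and so the remaining cones
that contain a given boundary cone form a nonempty connected poset.

Now let $A$ be any affine $T$-variety. For $u\in\omega$, let
$q_u\colon A^{ss}(u)\to Y_u$ be the GIT quotient. Let $Y$ be the closure of
the image of $A^\circ$ in the product of the finitely many distinct $Y_u$,
with projections $p_u\colon Y\to Y_u$. This is the \emph{limit quotient} of
$A$ (see \cite{AltmannHausen,BHK}), and it is projective over
$\Spec\K[A]_0$. For a closed point $y\in Y$, let $\sigma(y,u)$ be the orbit
cone of the unique closed orbit in $q_u^{-1}(p_u(y))$. Set
\[
S_y:=\{\sigma(y,u):u\in\omega\}.
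\]

\begin{lemma}\label{l:family}
The $S_y$ form a family of fans on the space of closed points of $Y$. Its
members are exactly the fans $S(\phi_\gamma)$ of the arcs. The points $y$
with $S_y$ trivial form a dense open set.
\end{lemma}

\begin{proof}
An arc $\gamma$ gives a $K$-point of $Y$, which extends to an $\cO$-point by
properness. Let $y$ be its center. Given $u\in\omega$,
Proposition~\ref{p:arcs} provides an arc $t^\nu\gamma$ whose center $x$
satisfies $u\in\relint(\omega(x))$. This arc is an $\cO$-point of
$A^{ss}(u)$, and it has the same generic image in $Y_u$ as $\gamma$. Hence
$q_u(x)=p_u(y)$. The orbit of $x$ is closed in $A^{ss}(u)$, so
$\sigma(y,u)=\omega(x)$. Thus $S_y=S(\phi_\gamma)$.

Conversely, let $y$ be given. Choose an $\cO$-point of $Y$ with center $y$
whose generic point lies in a dense open subset of the image of $A^\circ$.
Lift it to $\gamma\in A^\circ(K)$, and set $b_i:=\val f_i(\gamma)$ for those
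$i$ with $f_i(\gamma)\neq0$. Invariant functions have nonnegative valuation
at $\gamma$. Therefore $\sum a_ib_i\geq0$ whenever $a_i\geq0$ and
$\sum a_iu_i=0$. By Farkas' lemma there is $\nu$ with $\nu(u_i)+b_i\geq0$
for all $i$. Then $t^\nu\gamma$ is an arc that gives $y$.

For $u,v\in\omega$, the set
\[
\{y:v\notin\sigma(y,u)\}=p_u^{-1}\bigl(q_u(A^{ss}(u)\setminus
A^{ss}(v))\bigr)
\]
is closed, and only finitely many such sets occur. Removing those that do
not contain $y$ leaves a neighborhood of $y$ on which
$\sigma(y,u)\subseteq\sigma(y',u)$ for all $u$. This proves condition \one\
of Definition~\ref{d:family}. The level sets of $y\mapsto S_y$ are
constructible, so their connected components give \two. Finally, a constant
arc has $\phi_\gamma=0$, so the trivial fan occurs. It occurs on an open set
by \one.
\end{proof}

\begin{definition}
The \emph{dual limit} $Z^\vee(A)$ is the limit of the family $(S_y)$. The
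dual limit of $X=\Proj R$ is that of the variety $A$ in \eqref{e:A}.
\end{definition}

\begin{proposition}\label{p:toriclimit}
For a cone $C\subseteq V\oplus\Q^c$ we have $Z^\vee(X_C)\cong Z(C^\vee)$.
\end{proposition}

\begin{proof}
The limit quotient $Y$ of $X_C$ is its toric Chow quotient. By \eqref{e:CM}
it is normalized by the toric variety of the fiber fan $\Phi$ of $C$.
Distinct cones of $\Phi$ give distinct orbits in some $Y_u$. So the
$(\K^*)^c$-orbits $O_\tau$ of $Y$ are indexed by $\Phi$, and $O_\tau$ meets
the closure of $O_{\tau'}$ exactly when $\tau'$ is a face of $\tau$. The fan
$S_y$ is constant on each orbit.

Take $(\nu,w)\in C^\vee$ with $w\in\relint(\tau)$. The arc
$\gamma=t^{(\nu,w)}$ gives a point $y\in O_\tau$, and
$\Delta(\phi_\gamma)=C^\vee_w-\nu$. Hence $S_y=S_\tau$. Now apply
Lemma~\ref{l:partition} to the partition of $Y$ into orbits.
\end{proof}

\subsection{Proof of the main theorems}\label{s:proofs}

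By \eqref{e:A}, Theorem~\ref{t:one} is a case of the following statement.

\begin{theorem}\label{thm:one}
Let $A$ be an affine $T$-variety with GIT fan $\Sigma$, and take $C$ and
$W_1,\dots,W_r$ as in \eqref{e:W}. Let $P'$ be the amalgam of $C^\vee$ over
the $W_i$, and set $L':=(\Z^c)^r$. Then $\Sigma$ is the fan of
$X_{P'}/T_{L'}$. If each $W_i$ lies in a cone of the fiber fan of $C$, then
$X_{P'}/T_{L'}\cong\TV(\Sigma)$.
\end{theorem}

\begin{proof}
By \eqref{e:minkowski}, the fan $\cN(P'_{\mathbf w})$ is the common
refinement of the fans $\cN(C^\vee_{w_i})$. By \eqref{e:CM}, the fan of
$X_{P'}/T_{L'}$ is thus the common refinement of the $\cN(C^\vee_w)$ for
$w\in W$. This is $\Sigma$ by Proposition~\ref{p:tropical}.

For the second statement, choose $w_i\in\relint(W_i)$. The cone of the fiber
fan with $w_i$ in its relative interior contains $W_i$. By
Lemma~\ref{l:slices}\three, the fan $\cN(C^\vee_{w_i})$ refines
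$\cN(C^\vee_w)$ for all $w\in W_i$. Hence $\cN(P'_{\mathbf w})=\Sigma$, and
$\TV(\Sigma)$ is one of the GIT quotients. The natural map
$\TV(\Sigma)\to Z(P')$ is a section of the projection to this quotient. It is
therefore a closed embedding, and its image is the closure of the image of
$T_N$.
\end{proof}

The condition in the second statement can always be arranged, by
intersecting the $W_i$ with the cones of the fiber fan.

\begin{proof}[Proof of Theorem~\ref{t:two}]
Choose a cone $\omega$ with $\omega\cap\cA=\Omega$. If the closure of
$\Omega$ contains no line, then it lies in a pointed rational polyhedral
cone. In that case we intersect $\omega$ with this cone, so that $\omega$ is
pointed. Take $S_1,\dots,S_m$ from Proposition~\ref{p:vary}, and let
$\Sigma=S(\phi)$ be their common refinement. Two points of $\Omega$ lie in
the same GIT class if and only if they lie in the same stability sets, that
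is, in the same cones of every $S_j$. So the GIT classes are the nonempty
sets $\relint(\sigma)\cap\cA$ with $\sigma\in\Sigma$.

If $\omega$ is pointed, take $C$ from Corollary~\ref{c:realize} with $c=2$.
Then \one\ follows from \eqref{e:CM}, and \two\ follows from
Lemma~\ref{l:slices}\two. Otherwise let $C\subseteq V\oplus\Q$ be the
epigraph of $\phi$. Then $\psi_w=w\phi$ for $w\geq0$, and \eqref{e:CM} again
gives \one.
\end{proof}

\begin{theorem}[Toric models]\label{thm:three}
Let $A$ be an affine $T$-variety whose weight cone $\omega$ is nonzero and
pointed. For each $c\geq1$ there is a cone $C\subseteq V\oplus\Q^c$ with
$\pi(C)=\omega$ such that:
\begin{enumerate}
\item[\one] $A$ and $X_C$ have the same GIT fan;
\item[\two] if $c\geq2$, they have the same orbit cones; and
\item[\three] if $c\geq4$, then $Z^\vee(A)\cong Z(C^\vee)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $c=1$, apply Proposition~\ref{p:realize} with both rays labeled by the
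GIT fan of $A$, which is regular. For $c\geq2$, parts \one\ and \two\ hold as
soon as the fans $\cN(C^\vee_w)$ are exactly the fans $S_y$. This follows
from Lemma~\ref{l:slices}\two, Proposition~\ref{p:arcs} and
Lemma~\ref{l:family}. So for $c=2,3$ we may use Corollary~\ref{c:realize}.

Let $c\geq4$. Partition $Y$ into the connected components of the level sets
of $y\mapsto S_y$. Let $\Gamma$ be the graph on the parts in which
$\alpha\neq\beta$ are adjacent if $\alpha\to\beta$ or $\beta\to\alpha$. The
dense part $\beta_0$ carries the trivial fan and is adjacent to all other
parts. Take the fan $\Phi$ given by Lemma~\ref{l:graph}. Label $\rho_\alpha$
by $S_\alpha$ and all other rays by the trivial fan, and let $C$ be given by
Proposition~\ref{p:realize}.

For $\tau\in\Phi$, let $I(\tau)$ consist of $\beta_0$ and the parts $\alpha$
with $\rho_\alpha\subseteq\tau$. Any two members of $I(\tau)$ are adjacent,
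so their fans are totally ordered by refinement. Thus $S_\tau=S_\alpha$ for
any $\alpha\in I(\tau)$ whose fan is finest. In particular, the fans $S_\tau$
are exactly the fans $S_y$.

It remains to compare the limits, and we do so on points with values in any
$\K$-scheme. Let $(z_\alpha)$ be a point of $Z^\vee(A)$. If $\alpha$ and
$\beta$ are adjacent and $S_\alpha$ refines $S_\beta$, then $z_\alpha$ maps
to $z_\beta$. This also holds when the arrow is $\beta\to\alpha$, because the
two fans are then equal. Hence setting $z_\tau:=z_\alpha$ for a finest
$\alpha\in I(\tau)$ gives a well-defined point of $Z(C^\vee)$.

Conversely, given a point $(z_\tau)$ of $Z(C^\vee)$, set
$z_\alpha:=z_{\rho_\alpha}$. If $\alpha\to\beta$, then the cone
$\tau=\rho_\alpha+\rho_\beta$ has $S_\tau=S_\alpha$, so $z_\alpha=z_\tau$
maps to $z_\beta$. Thus $(z_\alpha)$ is a point of $Z^\vee(A)$. For any
$\tau$ and any finest $\alpha\in I(\tau)$ we have $z_\tau=z_{\rho_\alpha}$.
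This is clear if $\rho_\alpha\subseteq\tau$. Otherwise $\alpha=\beta_0$, and
both points equal the component at the zero cone. So the two constructions
are mutually inverse, and they commute with the maps from $T_N$.
\end{proof}

Apply this theorem to the variety $A$ of \eqref{e:A}. Its weight cone is
pointed when $Q$ contains no line. The cone $C$ lies at nonnegative heights
and is not contained in height zero, so $C=\widetilde P$ for its slice $P$ at
height one. This gives parts \one--\three\ of Theorem~\ref{t:three}. The next
proposition completes the proof. Its last step is an argument of
Sinden~\cite{Sinden} on intersection patterns of connected sets in the plane.

\begin{proposition}\label{p:sharp}
Each of the three bounds on $c$ in Theorem~\ref{thm:three} is optimal, even
when $A$ is the affine cone over a projective threefold with a
$\K^*$-action.
\end{proposition}

\begin{proof}
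Take $\Lambda=\Z^2$, and describe fans by the subdivisions that they induce
at height one. If $c=0$, then the GIT fan of $X_C$ is trivial. So \one\
requires $c\geq1$ for any action with two chambers.

Let $\omega$ be the cone over $[0,4]$. Corollary~\ref{c:realize} gives a
projective toric threefold whose orbit cones include the cones over $[0,1]$,
$[0,2]$ and $[0,3]$. No two of these lie in a common fan, and none lies in
the trivial fan on $\omega$. If $c=1$, then at most two of the fans
$\cN(C^\vee_w)$ are nontrivial. So \two\ requires $c\geq2$.

For \three, let $\omega$ be the cone over $[0,3]$, and let $\Sigma$ be its
subdivision at the points $1$ and $2$.

\smallskip
\emph{Step 1: a graph determined by the limit.}
Consider a family of fans on a connected space $B$, all of them refined by
$\Sigma$, with limit $Z$. For $i=1,2$, let $B_i\subseteq B$ be the set where
$i$ is a vertex of the subdivision. Let $H(B)$ be the bipartite graph whose
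vertices are the connected components of $B_1$ and those of $B_2$, two of
them being adjacent when they meet. We claim that the map $T_N\to Z$
determines $H(B)$ up to isomorphism.

Let $z\in Z$ be the limit of the one-parameter subgroup $(3,2)\in\Lambda$ of
$T_N$. Let $E$ be the reduced fiber of the proper map $Z\to\TV(\omega)$ over
the fixed point. Since $\TV(\omega)$ is affine, the connected component of
$E$ through $z$ is the largest connected complete closed subset of $Z$
through $z$. So the germ of $E$ at $z$ is determined by $T_N\to Z$.

Let $x$ and $y$ be the characters given by $(1,-1)$ and $(-1,2)$ in $N$. In
$\TV(S_b)$, take the chart of the cone containing $(3,2)$. The reduced fiber
over the fixed point of $\TV(\omega)$ meets this chart in
\begin{itemize}
\item a point, if $b\notin B_1\cup B_2$;
\item a line with coordinate $x$, if $b\in B_1\setminus B_2$;
\item a line with coordinate $y$, if $b\in B_2\setminus B_1$;
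\item the plane curve $xy=0$, if $b\in B_1\cap B_2$.
\end{itemize}
The maps between these fibers preserve the coordinates. So near $z$, the
scheme $E$ has one coordinate $x_D$ for each component $D$ of $B_1$ and one
coordinate $y_{D'}$ for each component $D'$ of $B_2$. Its equations are
$x_Dy_{D'}=0$ for $D\cap D'\neq\emptyset$.

The irreducible components of $E$ through $z$ are thus coordinate subspaces,
indexed by the maximal independent sets of $H(B)$. The dimensions at $z$ of
their intersections give the cardinalities of all intersections of these
sets. By inclusion--exclusion, these numbers determine the system of maximal
independent sets up to isomorphism. Two vertices are adjacent exactly when
no such set contains both, so the claim follows.

\smallskip
\emph{Step 2: the threefold.}
Let $H$ be obtained from the complete graph $K_5$ by subdividing each edge
once. Take $\Phi$ from Lemma~\ref{l:graph} with $\Gamma=H$ and $c=4$. Label
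the rays of the five original vertices by the subdivision at $1$, the rays of
the ten new vertices by the subdivision at $2$, and all other rays trivially.
Let $C$ be given by Proposition~\ref{p:realize}. The limit quotient of $X_C$
is the projective toric fourfold with fan $\Phi$.

Let $Y$ be a general complete intersection surface in this fourfold, and let
$A\subseteq X_C$ be the closure of $T\times(Y\cap(\K^*)^4)$. Then $A$ is the
affine cone over a projective threefold with a $\K^*$-action. The GIT
quotients of $A$ are closed subvarieties of those of $X_C$. So $Y$ is the
limit quotient of $A$, and its family of fans is obtained by restriction.
By Bertini's theorem, $Y$ meets each toric divisor in an irreducible curve.
Two toric divisors are either disjoint or meet in a surface, and such a
surface meets $Y$. Therefore $H(Y)\cong H$, and the GIT fan of $A$ is
$\Sigma$.

\smallskip
\emph{Step 3: planarity.}
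Suppose that $Z^\vee(A)\cong Z(P')$ for a cone
$P'\subseteq N_\Q\oplus\Q^c$ with $c\leq3$. Let $\Phi'$ be the GIT fan of
$X_{P'}$. By Theorem~\ref{thm:three} with $c=4$, the closure of $T_N$ in
$Z^\vee(A)$ has fan $\Sigma$. So $\Sigma$ refines every $\cN(P'_w)$ by
\eqref{e:CM}, and Step~1 gives $H(\Phi')\cong H$.

The minimal cone of $\Phi'$ carries the trivial fan. Form the graph on the
other cones in which two cones are joined if one is a face of the other.
This is the $1$-skeleton of the barycentric subdivision of a complex on a
sphere of dimension at most two, so it is planar. The isomorphism
$H(\Phi')\cong H$ provides five disjoint connected subgraphs $D_i$ and ten
disjoint connected subgraphs $D_{ij}$, such that $D_{ij}$ meets $D_i$ and
$D_j$ but no other $D_k$. In each $D_{ij}$ choose a shortest path from $D_i$
to $D_j$. These paths are disjoint, and their interior vertices avoid every
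$D_k$. Contracting the $D_i$ exhibits $K_5$ as a minor of a planar graph,
which is impossible.
\end{proof}

\begin{remark}
Irreducibility cannot be dropped from Theorem~\ref{thm:one}. The fan of a
toric Chow quotient is regular, whereas the orbit cones of the toric face
ring of a nonregular fan are the cones of that fan.

Nor can pointedness be dropped from Theorem~\ref{thm:three}\two. Let
$(\K^*)^2$ act on $\{x_1y_1-x_2y_2=1\}\subseteq\mathbb A^4$, with weights
$e_i$ on $x_i$ and $-e_i$ on $y_i$. Both coordinate axes are orbit cones, but
the origin is not. For an affine toric variety $X_C$, on the other hand, the
image of the minimal face of $C$ is an orbit cone contained in all the
others.
\end{remark}

\end{document}
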